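\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sw}{Sw}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Prescribing symplectic Artin root numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a finite group. A Galois extension of number fields with group $G$ attaches a sign, the Artin root number, to each irreducible symplectic character of $G$. For generalized quaternion groups, Fr\"ohlich constructed extensions with prescribed signs. We determine, for every finite group $G$, exactly which systems of signs occur. They form a group whose generators can be read off from the subgroups and characters of $G$. For nilpotent $G$ the only constraint is invariance under $\Gal(\overline{\QQ}/\QQ(\sqrt2))$. On the other hand, a group of order $80$ has an irreducible symplectic character whose root number is $+1$ in every extension. For tamely ramified extensions we reduce the same problem to a Sylow $2$-subgroup.
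\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $N/K$ be a Galois extension of number fields with group $G$. The completed Artin $L$-function of a character $\chi$ of $G$ satisfies
$$\Lambda(s,\chi)=W(\chi)\Lambda(1-s,\overline\chi).$$
If $\chi$ is real then $W(\chi)=\pm1$, and this sign is the parity of the order of $\Lambda(s,\chi)$ at $s=\frac12$. An irreducible real character is either orthogonal or symplectic. In the orthogonal case $W(\chi)=1$, by a theorem of Fr\"ohlich and Queyrut \cite{FQ}. In the symplectic case the sign can be $-1$ \cite{Ar}. For tame extensions the symplectic signs determine the stable $\ZZ[G]$-module structure of $\cO_N$ \cite{Tay}.

This raises an inverse problem: given $G$, which systems of signs occur? Fr\"ohlich treated the generalized quaternion groups (see \cite{Fr72,Fr74} and \cite[Ch.~V]{Fr83}). Our main result is a solution for all finite groups. The base field $K$ is allowed to vary, so that the question is independent of the inverse Galois problem over $\QQ$.

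\subsection{Statement of the main result}
Let $R^s(G)$ be the group generated by the characters of symplectic representations of $G$. A \emph{sign function} on $G$ is a homomorphism $R^s(G)\to\{\pm1\}$ that is trivial on $\theta+\overline\theta$ for every character $\theta$. This amounts to an arbitrary choice of sign for each irreducible symplectic character. Sign functions form a group $\cS(G)$. A sign function on a subgroup of $G$ gives one on $G$, by restricting characters, and we use the same symbol for both.

Let $\cW(G)\subset\cS(G)$ be the set of functions $\chi\mapsto W(\chi)$ arising from an extension of number fields $N/K$ and an isomorphism $\Gal(N/K)\cong G$. Let $\cW^t(G)$ be the subset arising from tamely ramified extensions. We describe these sets using the following subgroups of $G$.

\begin{defn}
\label{datum}
A \emph{local datum} in $G$ is a tuple $\fd=(q,C,Q,T)$, where $q$ is a power of a prime $p$, $C\subset G$ is cyclic of odd order, $Q\subset G$ is a $2$-group normalizing $C$ and fixing no nontrivial element of $C$, and $T$ is a normal subgroup of $Q$. We require that:
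\begin{enumerate}
\item the group $I=CT$ has a normal Sylow $p$-subgroup $I_p$, and $I/I_p$ is cyclic;
\item some $y\in Q$ generates $Q/T$ and acts on $I/I_p$ by $x\mapsto x^q$.
\end{enumerate}
The datum is \emph{tame} if $I_p=1$.
\end{defn}

Let $\ell\neq p$ be a prime dividing $|C|$. Write $C^{(\ell)}$ for the prime-to-$\ell$ part of $C$, and put $J=C^{(\ell)}T$. We will see that there is a sign function $\tau_{\fd,\ell}$ satisfying
\begin{equation}
\label{taudef}
\tau_{\fd,\ell}(\chi)\equiv q^{(\langle\chi,1\rangle_J-\langle\chi,1\rangle_I)/2}\pmod \ell .
\end{equation}

Suppose instead that $C$ is a nontrivial $p$-group, and let $Q_0$ be its centralizer in $Q$. The irreducible characters of $CQ$ that are nontrivial on $C$ are the
$$[\alpha,\theta]=\Ind_{C\times Q_0}^{CQ}(\alpha\theta),$$
where $\alpha\neq1$ is a linear character of $C$ and $\theta$ is an irreducible character of $Q_0$.

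\begin{defn}
\label{wilddef}
Suppose $C$ is a nontrivial $p$-group and $T\not\subset Q_0$. Put $q_0=q^{[Q:Q_0T]}$. A \emph{wild sign function} for $\fd$ is a sign function $\omega$ on $CQ$ whose values on irreducible symplectic characters satisfy:
\begin{enumerate}
\item $\omega(\chi)=1$ if $\chi$ is trivial on $C$;
\item $\omega([\alpha,\theta])=-1$ if $\theta(1)>1$;
\item if $\theta,\theta'$ are linear and $b$ is prime to $p$, then $\omega([\alpha^b,\theta'])\,\omega([\alpha,\theta])$ equals the Jacobi symbol $\bigl(\frac{b}{q_0}\bigr)$ when $\theta'=\theta$, and its negative when $\theta'\neq\theta$.
\end{enumerate}
\end{defn}

We will see that such functions exist. Put $\Omega=\Gal(\overline\QQ/\QQ(\sqrt2))$; this group acts on characters through their values.

\begin{thm}
\label{mainthm}
Let $G$ be a finite group and let $P$ be a Sylow $2$-subgroup of $G$.
\begin{enumerate}
\item The set $\cW(G)$ is the subgroup of $\cS(G)$ generated by
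\begin{enumerate}[label=(\alph*)]
\item the $\Omega$-invariant sign functions on $P$,
\item the functions $\tau_{\fd,\ell}$ of the local data in $G$, and
\item the wild sign functions of the local data in $G$.
\end{enumerate}
\item The set $\cW^t(G)$ is the subgroup generated by $\cW^t(P)$ and the functions $\tau_{\fd,\ell}$ with $\fd$ tame.
\end{enumerate}
\end{thm}

The generators in (1) can be listed by a finite computation in $G$. Part (2) is a reduction only: we do not determine $\cW^t(P)$ for every $2$-group $P$.

\subsection{Relationship to previous work}
Fr\"ohlich's constructions give tame extensions of $\QQ$ itself, and so for quaternion groups they contain information that Theorem \ref{mainthm} does not. They have recently been applied to Chebyshev's bias \cite{Ba}. We know of no earlier determination of $\cW(G)$ for general $G$, or for general $2$-groups. Rohrlich \cite{Ro} considers a parallel question for Artin twists of elliptic curves, and finds a representation of Schur index one for which the twisted root number is always $+1$.

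Congruences such as \eqref{taudef} are classical in the tame case \cite{Fr83,FT}, as is the use of induction theorems and of the Galois action on root numbers \cite{Ma}. We obtain \eqref{taudef} from Deligne's theory of local constants modulo $\ell$ \cite{De}. Our wild computation uses the normalization of additive characters in \cite[\S5]{GGP}. The comparison of local constants in characteristics $0$ and $p$, which underlies Section \ref{twogroups}, goes back to Deligne \cite{De84}; for the field of norms see \cite{Mar}. The geometric construction in Section \ref{combining} is a variant of a standard way of producing extensions with prescribed local behavior (cf.\ \cite{MB}).

\subsection{Applications}
By duality, Theorem \ref{mainthm} gives a symplectic counterpart of the theorem of Fr\"ohlich and Queyrut. An element of $R^s(G)$ has root number $+1$ in every $G$-extension if and only if every function in (a), (b) and (c) is trivial on it. Here are two contrasting special cases.

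\begin{cor}
\label{nilpotent}
If $G$ is nilpotent, then $\cW(G)$ consists of all the $\Omega$-invariant sign functions. In particular, there is a $G$-extension in which every irreducible symplectic character has root number $-1$.
\end{cor}

\begin{cor}
\label{example}
Let $P=\langle a,s\mid a^8=s^2=1,\ sas=a^3\rangle$, let $C$ be cyclic of odd prime order $\ell$, and let $G=C\rtimes P$, where $a$ inverts $C$ and $s$ centralizes it. Each irreducible character $\chi$ of $G$ of degree $4$ is symplectic.
\begin{enumerate}
\item If $\ell\equiv1\pmod4$, then $W(\chi)=1$ in every $G$-extension.
\item If $\ell\equiv3\pmod4$, then both signs occur, but $W(\chi)=1$ in every tame $G$-extension.
\end{enumerate}
\end{cor}

If $P$ is abelian, dihedral or semidihedral then $\cS(P)$ is trivial. If $P$ is generalized quaternion then $\cW^t(P)$ has order two, since tame symplectic root numbers are Galois invariant and the sign $-1$ occurs \cite{Fr72}. In all these cases Theorem \ref{mainthm}(2) determines $\cW^t(G)$. By \cite{Tay}, it then also determines which elements of the locally free class group of $\ZZ[G]$ come from rings of integers in tame $G$-extensions.

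For example, the irreducible symplectic characters of $SL_2(\FF_5)$ have degrees $2,2,4,6$. The Sylow $2$-subgroup contributes the signs $(-,-,+,-)$. Tame data with $|C|=3$ and $|C|=5$ contribute $(-,-,-,+)$ and $(-,-,+,+)$. Thus all eight Galois invariant systems occur tamely. The datum with $q=|C|=5$ and $Q=T$ of order four separates the two characters of degree $2$, so all sixteen systems occur in general.

\subsection{Outline}
Section \ref{local} collects the properties of local root numbers that we use.

Section \ref{combining} shows that $\cW(G)$ and $\cW^t(G)$ are groups.

Section \ref{twogroups} treats $2$-groups by passing up the $2$-power cyclotomic tower.

Section \ref{removing} computes how a local root number changes when a cyclic group of odd order is removed from the Galois group.

Section \ref{isolating} realizes each of these local changes globally.

Section \ref{proofs} deduces Theorem \ref{mainthm} and its corollaries.

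\section{Local root numbers}
\label{local}
We write $\Gamma_K$ for the absolute Galois group of a field $K$. Homomorphisms are continuous, and representations are complex with finite image. If $K$ is a number field and $\varphi:\Gamma_K\to G$ is any homomorphism, then $W_\varphi(\chi)=W(\chi\circ\varphi)$ is a sign function on $G$.

Let $k$ be a local field of characteristic zero and $\psi$ a nontrivial additive character of $k$. The local root number $W(V,\psi)$ of a representation of $\Gamma_k$ is multiplicative in $V$, and inductive for virtual representations of dimension zero \cite{De}, \cite[\S3]{Ta}. Identifying characters of $\Gamma_k$ with characters of $k^\times$, we have
\begin{equation}
\label{basic}
W(V,\psi(c\,\cdot))=\det V(c)\,W(V,\psi),\qquad W(V\oplus V^\vee,\psi)=\det V(-1).
\end{equation}
For $\xi:\Gamma_k\to G$ and $\chi\in R^s(G)$, the number $W_\xi(\chi)=W(\chi\circ\xi,\psi)$ is therefore a sign independent of $\psi$. It is $1$ if $\xi$ is unramified, and globally $W_\varphi=\prod_vW_{\varphi_v}$.

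For the rest of this section $k$ is a finite extension of $\QQ_p$, with uniformizer $\pi$ and residue field of order $q$. Let $a(V)=\Sw(V)+\dim V-\dim V^{I}$ be the Artin conductor, where $I$ is the inertia group. Let $n(\psi)$ be the largest $n$ with $\psi$ trivial on $\pi^{-n}\cO_k$. For an unramified character $\mu$,
\begin{equation}
\label{unram}
W(V\otimes\mu,\psi)=\mu(\pi)^{a(V)+n(\psi)\dim V}\,W(V,\psi).
\end{equation}
When $n(\psi)=0$, the number $\epsilon(V,\psi)=W(V,\psi)q^{a(V)/2}$ is equivariant for automorphisms $\sigma$ of the coefficient field. For symplectic $V$ this gives
\begin{equation}
\label{galois}
W(V^\sigma)=\bigl(\sigma(\sqrt q)/\sqrt q\bigr)^{a(V)}\,W(V).
\end{equation}
The invariants of a subgroup in a symplectic representation form a symplectic subspace. In particular $a(V)$ is even if $V$ is symplectic and tame.

\begin{thm}[\cite{De}, Th\'eor\`eme 6.5]
\label{deligne}
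Suppose $n(\psi)=0$, and let $\mathfrak l$ be a place of $\overline\QQ$ above a prime $\ell\neq p$. Then $\epsilon(V,\psi)\det(-\Fr\mid V^I)$, with $\Fr$ a geometric Frobenius, is a unit at $\mathfrak l$. Its residue depends only on the semisimplified reduction of $V$ modulo $\mathfrak l$.
\end{thm}

\begin{thm}[\cite{DH}, Th\'eor\`eme 4.6]
\label{stability}
Let $\lambda$ be a wildly ramified character of $k^\times$. There exists $\gamma\in k^\times$ such that
$$W(V\otimes\lambda,\psi)=\det V(\gamma)\,W(\lambda,\psi)^{\dim V}$$
for all $V$ with $2\Sw(V)<\Sw(\lambda)$.
\end{thm}

Suppose that $\lambda(1+x)=\psi(x)$ for all $x$ of valuation at least $\Sw(\lambda)$. For a tame character $\beta$, only principal units then contribute to the Gauss sum defining $W(\beta\lambda,\psi)$. Hence $\beta(\gamma)=1$, and
\begin{equation}
\label{tametwist}
W(V\otimes\lambda,\psi)=W(\lambda,\psi)^{\dim V}\qquad\text{for all tame }V.
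\end{equation}

\begin{thm}[\cite{FQ}, Theorem 3]
\label{fq}
Let $E/k$ be quadratic, and let $\psi_0$ be a nontrivial additive character of $E$ that is trivial on $k$. If $\beta$ is a character of $E^\times$ trivial on $k^\times$, then $W(\beta,\psi_0)=1$.
\end{thm}

This is usually stated as $W(\beta,\psi\circ\tr)=\beta(\delta)$ for $\delta\neq0$ of trace zero; the two forms are equivalent by \eqref{basic}. Write $\eta_{E/k}$ for the quadratic character of $k^\times$ attached to $E$. If $E/k$ is unramified and $\beta|_{k^\times}=\eta_{E/k}$, we may twist by the unramified quadratic character of $E^\times$ and apply \eqref{unram} to get
\begin{equation}
\label{conjsymp}
W(\beta,\psi_0)=(-1)^{a(\beta)+n(\psi_0)}.
\end{equation}

\section{Combining extensions}
\label{combining}

\begin{prop}
\label{glue}
Let $\varphi_i:\Gamma_{K_i}\to G$ be finitely many homomorphisms, with the $K_i$ number fields. There exist a number field $K$ and a surjection $\varphi:\Gamma_K\to G$ with $W_\varphi=\prod_iW_{\varphi_i}$. If every $\varphi_i$ is tame, then $\varphi$ can be chosen tame.
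\end{prop}
\begin{proof}
We may assume $G\neq1$. Let $G$ act on $Y=\PP(\QQ[G]^{\oplus2})\times\PP^1$ through the first factor. The action is free on an open subset $Y^0$ whose complement has codimension at least two. The quotient $X=Y/G$ is projective, and $Y^0$ is a $G$-torsor over the smooth open subset $X^0=Y^0/G$. The fiber over a closed point $x\in X^0$ defines, up to conjugacy, a homomorphism $\varphi_x:\Gamma_{\QQ(x)}\to G$.

By Hilbert's Theorem 90, the twist of $Y$ by $\varphi_i$ is a product of projective spaces over $K_i$, so its $K_i$-points are Zariski dense. Choose such a point in the twist of $Y^0$ whose $\PP^1$-coordinate generates $K_i$. Its image is a closed point $x_i\in X^0$ with $\QQ(x_i)=K_i$ and $\varphi_{x_i}=\varphi_i$. We take the $x_i$ to be distinct.

By Bertini's theorem with base points \cite{AK}, a general intersection of $\dim X-1$ hypersurface sections of large degree through the $x_i$ is a smooth projective curve $Z\subset X^0$. Its preimage $Z'\subset Y$ is smooth. It is also geometrically connected, being an intersection of $\dim Y-1$ ample divisors. Since $Z$ is proper and $Z'\to Z$ is \'etale, there is a finite set $S$ of places of $\QQ$, containing $\infty$, such that $\varphi_x$ is unramified outside $S$ for \emph{every} closed point $x\in Z$.

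Infinitely many closed points $x\in Z$ have $\varphi_x$ trivial. Indeed, let $g$ generate $\QQ(Z')$ over $\QQ(Z)$. All but finitely many closed points of $Z'$ at which $g$ takes a rational value have the same residue field as their image in $Z$. Adding enough of these images to $\sum x_i$, we obtain a reduced divisor $\Delta$ whose linear system has no base points. Choose $h:Z\to\PP^1_\QQ$ with $h^{-1}(0)=\Delta$.

The composite $Z'\to\PP^1$ is \'etale over $0$. So for $t\in\QQ$ close enough to $0$ at each $v\in S$, the fibers $Z'_t$ and $Z'_0$ are $G$-equivariantly isomorphic over $\QQ_v$. By Hilbert's irreducibility theorem with approximation \cite[\S\S3.4--3.5]{Se}, we can choose such a $t$ with $Z'_t$ connected. Then $h^{-1}(t)$ is a single closed point $x$, and $\varphi_x$ is surjective. The local components of $\varphi_x$ above $S$ are those of all the $\varphi_i$ taken together, along with some trivial ones. All remaining local components are unramified, so $\varphi=\varphi_x$ has the required properties.
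\end{proof}

\begin{cor}
\label{group}
The set $\cW(G)$ is a subgroup of $\cS(G)$, and contains $W_\varphi$ whether or not $\varphi$ is surjective. For $H\subset G$, every element of $\cW(H)$ gives an element of $\cW(G)$, and $f\in\cW(G)$ implies $f\circ\Ind_H^G\in\cW(H)$. The same holds for $\cW^t$ and tame $\varphi$.
\end{cor}
\begin{proof}
If $f$ comes from $N/K$, then $f\circ\Ind_H^G$ comes from $N/N^H$. The rest follows from Proposition \ref{glue}.
\end{proof}

\section{Groups of $2$-power order}
\label{twogroups}

\begin{thm}
\label{twothm}
If $P$ is a $2$-group, then $\cW(P)$ is the group of $\Omega$-invariant sign functions on $P$.
\end{thm}

We begin with some preparation. For a number field $K$, put $K_n=K(\mu_{2^n})$ and $K_\infty=\bigcup K_n$. For $\varphi:\Gamma_K\to P$, let $\varphi_n$ be its restriction to $\Gamma_{K_n}$. We use three facts.

\begin{enumerate}[label=(T\arabic*)]
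\item For $n$ large, every element of $R^s(P)$ has local root number $1$ under $\varphi_n$ at every place not above $2$. Indeed, the infinite places are complex. At an odd place we have $q\equiv1\pmod{2|P|}$, so the local image is abelian and $-1$ is a $|P|$-th power. The claim then follows from \eqref{basic}.

\item We have $H^2(K_\infty,\ZZ/2)=0$ \cite[II.3.3]{SeG}. Homomorphisms from $\Gamma_{K_\infty}$ therefore lift through central extensions by $\ZZ/2$. Moreover, any homomorphism from $\Gamma_{K_\infty}$ to a finite group extends to some $\Gamma_{K_n}$.

\item The field $K_\infty$ has finitely many places $w$ above $2$. The field of norms identifies each decomposition group $\Gamma_w$ with $\Gamma_F$, for a local field $F$ of characteristic $2$. For a representation $V$ of $\Gamma_K$ and all large $n$, the Artin and Swan conductors of $V$ over $K_{n,w}$ equal those of $V|_{\Gamma_F}$, and $K_{n,w}$ and $F$ have the same residue field \cite[\S\S2.1, 3.2, 3.3]{Wi}. By weak approximation, any family of quadratic characters of the $\Gamma_w$ extends to a quadratic character of $\Gamma_{K_\infty}$.
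\end{enumerate}

Call $\chi\in R^s(P)$ \emph{stably trivial} if, for every $K$ and every $\varphi:\Gamma_K\to P$, we have $W_{\varphi_n}(\chi)=1$ for all sufficiently large $n$. Stably trivial elements form a group. The property is clearly preserved by restriction to a subgroup. It is preserved by induction to a larger $2$-group, by Mackey's formula and the inductivity of global root numbers.

\begin{lemma}
\label{project}
Let $z\in P$ be a central involution, and write $\chi\in R^s(P)$ as $\chi^++\chi^-$, where $z$ acts by $\pm1$ on $\chi^\pm$. If $\chi$ is stably trivial, then $\chi^+$ is stably trivial as an element of $R^s(P/\langle z\rangle)$.
\end{lemma}
\begin{proof}
Let $\overline\varphi:\Gamma_K\to P/\langle z\rangle$ be given. We are free to replace $K$ by any $K_m$, so by (T2) we may assume that $\overline\varphi$ lifts to $\varphi:\Gamma_K\to P$.

A local field of characteristic $2$ has quadratic characters of arbitrarily large conductor. By (T3), after enlarging $K$ again, there is thus a character $\lambda:\Gamma_K\to\langle z\rangle\cong\{\pm1\}$ with the following property. For large $n$, at each place $w\mid2$ of $K_n$, we have $\Sw(\lambda)>2\Sw(\theta\circ\varphi)$ for every irreducible character $\theta$ of $P$.

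Put $\varphi'=\lambda\varphi$. This is another lift of $\overline\varphi$, and $\chi^-\circ\varphi'=(\chi^-\circ\varphi)\otimes\lambda$. Since $\det\chi^-=1$, Theorem \ref{stability} shows that the local root number of this character at $w$ is $\lambda_w(-1)^{\chi^-(1)/2}$. This is $1$, because $-1$ is a square in $K_n$. By (T1) we get $W_{\varphi'_n}(\chi^-)=1$ for large $n$. Hence $W_{\overline\varphi_n}(\chi^+)=W_{\varphi'_n}(\chi)=1$ for large $n$.
\end{proof}

Write $H_8$ and $H_{16}$ for the quaternion groups of order $8$ and $16$. Let $U_0$ be the faithful irreducible character of $H_8$, and let $U,U'$ be those of $H_{16}$. The latter two have values in $\QQ(\sqrt2)$ and are Galois conjugate.

\begin{lemma}
\label{quaternion}
Neither $U+U'$ nor $U_0$ is stably trivial.
\end{lemma}
\begin{proof}
Since $\Ind_{H_8}^{H_{16}}U_0=U+U'$, it suffices to treat $U+U'$. Take $K=\QQ$, so that there is a single place $w$ above $2$, and $F=\FF_2((t))$. Let $E=F(u)$ with $u^2+u=1/t$. Then $\pi=1/u$ is a uniformizer of $E$ of norm $t$, and $t=\pi^2/(1+\pi)$. The character $\eta=\eta_{E/F}$ has conductor $2$, with $\eta(t)=1$ and $\eta(1+t)=-1$.

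The group $(\cO_E/\pi^3)^\times$ is cyclic of order four, generated by $1+\pi$. Let $\zeta$ be a primitive eighth root of unity. Define a character $\beta$ of $E^\times$, of conductor $3$ and order $8$, by $\beta(\pi)=\zeta$ and $\beta(1+\pi)=\zeta^2$. Then $\beta(t)=1$ and $\beta(1+t)=\beta(1+\pi)^2=-1$, so $\beta|_{F^\times}=\eta$. It follows that $\Ind_{E/F}\beta$ has trivial determinant and image $H_{16}$. Its conductor is $a(\eta)+a(\beta)=5$.

We now have a homomorphism $\Gamma_w\to H_{16}$, and we extend it to $\Gamma_{K_\infty}$ one central step at a time. At each step we lift by (T2), and correct the lift on $\Gamma_w$ by a quadratic character using (T3). The result extends to some $\varphi:\Gamma_{K_m}\to H_{16}$. For large $n$ the character $U$ has conductor $5$ at the place of $K_n$ above $2$, where the residue field is $\FF_2$. By \eqref{galois} and (T1), $W_{\varphi_n}(U+U')=-1$.
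\end{proof}

\begin{proof}[Proof of Theorem \ref{twothm}]
A homomorphism $\Gamma_K\to P$ is tame at the odd places, so symplectic characters have even conductor there. At places above $2$ the group $\Omega$ fixes $\sqrt q$. At a real place the root number depends only on the eigenvalues of an involution. By \eqref{galois}, every element of $\cW(P)$ is $\Omega$-invariant.

Let $M(P)$ be the quotient of $R^s(P)$ by all $\theta+\overline\theta$ and all $\chi^\sigma-\chi$ with $\sigma\in\Omega$. This is an $\FF_2$-vector space with basis the $\Omega$-orbits of irreducible symplectic characters. Its dual is the group of $\Omega$-invariant sign functions, and $\cW(P)$ is a subspace of this dual. It is therefore enough to show that every stably trivial $\chi$ vanishes in $M(P)$.

Take a counterexample with $|P|$ minimal. We may assume that $\chi$ is a nonempty sum of irreducible symplectic characters in distinct $\Omega$-orbits. By Lemma \ref{project} and minimality, no constituent of $\chi$ is trivial on a central involution. So every constituent is faithful, and the center of $P$ is cyclic.

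Suppose $P$ has a normal subgroup $A\cong(\ZZ/2)^2$. Then $A$ contains the central involution $z$, and its centralizer $P_0$ has index two. The two characters $\alpha,\alpha'$ of $A$ that are nontrivial on $z$ are exchanged by $P$. Each constituent $V$ of $\chi$ splits into eigenspaces $V_\alpha\oplus V_{\alpha'}$. These are irreducible representations of $P_0$, each of which induces $V$. They are orthogonal to each other under the alternating form, and hence symplectic. As $\alpha$ and $\alpha'$ are rational, $\chi|_{P_0}$ is again a nonempty sum of irreducible symplectic characters in distinct $\Omega$-orbits. It is stably trivial, contradicting minimality.

Thus $P$ has no such subgroup, and it is cyclic, dihedral, semidihedral or generalized quaternion \cite[Theorem 5.4.10]{Go}. Only the last of these has irreducible symplectic characters. They form one $\Omega$-orbit if $|P|=8$. Otherwise they form two, distinguished by the value $\pm\sqrt2$ on an element of order $8$. So either $\chi$ is irreducible and restricts to $U_0$ on a subgroup $H_8$, or it has two constituents and restricts to $U+U'$ on a subgroup $H_{16}$. Both cases contradict Lemma \ref{quaternion}.
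\end{proof}

\section{Removing a cyclic group of odd order}
\label{removing}
Let $H=C\rtimes Q$, with $C$ cyclic of odd order and $Q$ a $2$-group, and let $r:H\to Q\subset H$ be the projection. For a local field $k$ and $\xi:\Gamma_k\to H$, put
$$R_\xi=W_\xi/W_{r\xi}.$$
For any character $\theta$ of $H$, the ratio $\det\theta/\det(\theta\circ r)$ has odd order and so is trivial at $-1$. By \eqref{basic}, $R_\xi$ is a sign function on $H$. In this section we compute it.

We say that $\xi$ \emph{realizes} a local datum $(q,C,Q,T)$ if $k$ is a $p$-adic field with residue field of order $q$, the image of $\xi$ is $CQ$, and the image of inertia is $CT$. If $Q$ fixes no nontrivial element of $C$, then $C=[C,Q]$. In that case any surjection from the Galois group of a $p$-adic field onto $CQ$ has $C$ in the image of inertia, and so realizes a local datum.

\begin{lemma}
\label{realize}
Every local datum is realized by some $\xi$.
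\end{lemma}
\begin{proof}
Suppose $p$ is odd, and write $C=C_p\times C^{(p)}$. Let $k$ be unramified with residue field $\FF_q$. Send a generator of tame inertia to a generator of the cyclic group $C^{(p)}T$, and an arithmetic Frobenius to $y$. This defines a surjection $\Gamma_k\to C^{(p)}Q$, and we are done if $C_p=1$. Otherwise the resulting action on $C_p$ lifts to a free $\ZZ_p$-module $B$ of rank one. By the Euler characteristic formula $H^1(k,B)$ has positive rank, so some class has nonzero image in $H^1(k,B/p)$. Its image in $H^1(k,C_p)$ defines a surjective lift $\xi:\Gamma_k\to CQ$, which realizes the datum.

Suppose $p=2$. The maximal pro-$2$ quotient of $\Gamma_F$, for $F=\FF_q((t))$, is free of infinite rank \cite[VII.5]{NSW}. It has a basis consisting of one Frobenius element and elements of inertia. So there is a surjection $\Gamma_F\to Q$ taking inertia onto $T$ and an arithmetic Frobenius to $y$. Now $F$ is the field of norms of the tower $\QQ_2(\mu_{q-1},\mu_{2^n})$. A sufficiently high layer $k$ of this tower therefore has a surjection $\Gamma_k\to Q$ with the same properties. Since $T$ centralizes $C$ and $y$ acts by $q$, the Galois module $C$ is isomorphic to $\mu_{|C|}$. The Kummer class of a uniformizer gives the required lift $\xi$.
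\end{proof}

\begin{prop}
\label{awayfromp}
Let $\xi$ realize $\fd=(q,C,Q,T)$, and let $\ell\neq p$ divide $|C|$. Let $r_\ell:CQ\to C^{(\ell)}Q\subset CQ$ be the projection. Then $W_\xi/W_{r_\ell\xi}$ is a sign function satisfying \eqref{taudef}. That is,
$$\tau_{\fd,\ell}=W_\xi/W_{r_\ell\xi}=R_\xi/R_{r_\ell\xi}.$$
\end{prop}
\begin{proof}
Let $V$ be a symplectic representation of $CQ$, and put $V'=V\circ r_\ell$. The kernel of $r_\ell$ is a normal $\ell$-group, so it acts trivially on every semisimple representation in characteristic $\ell$. Hence $V$ and $V'$ have the same semisimplified reduction. In particular they agree on wild inertia and have the same Swan conductor. As $(V')^I=V^J$, we get
$$a(V)-a(V')=\dim V^J-\dim V^I.$$
The inertia invariants of $V$ and of $V'$ are symplectic, so $-\Fr$ has determinant one on each. Theorem \ref{deligne} now gives $W(V)q^{a(V)/2}\equiv W(V')q^{a(V')/2}$ modulo $\mathfrak l$, which is \eqref{taudef}.
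\end{proof}

Next let $C$ be a nontrivial $p$-group on which $Q$ acts nontrivially, with kernel $Q_0$. Then $Q/Q_0$ is cyclic, say of order $e$, and acts faithfully on every nontrivial subgroup and quotient of $C$.

\begin{lemma}
\label{orders}
Let $m(\alpha)$ be an integer depending only on the order of $\alpha$. The sign function equal to $(-1)^{m(\alpha)\theta(1)}$ on $[\alpha,\theta]$, and to $1$ on characters trivial on $C$, is a product of functions $\tau_{\fd',p}$ with $\fd'$ tame.
\end{lemma}
\begin{proof}
Let $g\in Q$ generate $Q/Q_0$, and choose an odd prime $q'$ such that $g$ acts on $C$ by $x\mapsto x^{q'}$. Then $q'$ has order $e$ modulo $p$. For each nontrivial subgroup $C'\subset C$, the tuple $\fd'=(q',C',\langle g\rangle,1)$ is a tame datum. The character $[\alpha,\theta]$ has degree $e\theta(1)$, and $(q')^{e/2}\equiv-1\pmod p$. So $\tau_{\fd',p}([\alpha,\theta])$ is $(-1)^{\theta(1)}$ if $\alpha|_{C'}\neq1$, and is $1$ otherwise. As $C'$ varies, these functions generate those in the statement.
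\end{proof}

\begin{prop}
\label{atp}
Let $\xi$ realize $\fd=(q,C,Q,T)$, where $C$ is a nontrivial $p$-group.
\begin{enumerate}
\item If $T\subset Q_0$, then $R_\xi$ is a product of functions $\tau_{\fd',p}$ with $\fd'$ tame.
\item If $T\not\subset Q_0$, then $R_\xi$ is a wild sign function for $\fd$. Any two wild sign functions for $\fd$ differ by a product of functions $\tau_{\fd',p}$ with $\fd'$ tame.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly $R_\xi$ is $1$ on characters trivial on $C$. Let $Q_1\subset Q$ be the subgroup acting on $C$ by $x\mapsto x^{\pm1}$. Let $E\supset k'$ be the fields fixed by $CQ_0$ and $CQ_1$, so that $E/k'$ is quadratic. Fix a symplectic character $[\alpha,\theta]$. Its eigenspaces for $\alpha$ and $\alpha^{-1}$ together form an irreducible symplectic representation
$$V_1=\Ind_{E/k'}(\alpha\theta).$$
Here $\theta$ is a tame representation of $\Gamma_E$, and $\alpha$ is a wildly ramified character of $E^\times$. The character $\alpha$ has odd order and is inverted by conjugation over $k'$, so it is trivial on $(k')^\times$. If $\theta$ is linear, then $\det V_1=1$ gives $\theta|_{(k')^\times}=\eta_{E/k'}$.

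Put $s=\Sw(\alpha)$ and $\psi_E=\psi\circ\tr_{E/k}$. There is $c\in E^\times$, unique up to principal units, with $\alpha(1+x)=\psi_E(cx)$ for all $x$ of valuation at least $s$. By uniqueness $-\overline c/c$ is a principal unit. Replacing $c$ by $(c-\overline c)/2$, we may assume $\overline c=-c$. Then $\psi_\alpha=\psi_E(c\,\cdot)$ is trivial on $k'$, and $n(\psi_\alpha)=-s-1$. Also $\alpha(c)=1$, since $c^2\in k'$. Inductivity in dimension zero and \eqref{basic} give
$$R_\xi([\alpha,\theta])=\frac{W(\alpha\theta,\psi_E)}{W(\theta,\psi_E)}=\frac{W(\alpha\theta,\psi_\alpha)}{W(\theta,\psi_\alpha)}.$$
The last numerator is $1$, by \eqref{tametwist} and Theorem \ref{fq}. Since the left side is a sign,
\begin{equation}
\label{key}
R_\xi([\alpha,\theta])=W(\theta,\psi_\alpha).
\end{equation}

(1) Here $E/k$ is unramified. We first show that $\theta$ is linear. Let $\nu$ be a linear constituent of $\theta|_T$. As $[\alpha,\theta]$ is self-dual, some $g\in Q$ inverts the character $\alpha\nu$ of the normal subgroup $C\times T$. Then $g\in Q_1\smallsetminus Q_0$. Since $Q_1/T$ is a cyclic $2$-group, $Q_0$ is generated by $T$ and $g^2$. Thus $\nu$ is $Q_0$-invariant and $Q_0/T$ is cyclic, which forces $\theta$ to be linear.

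By \eqref{key} and \eqref{conjsymp}, $R_\xi([\alpha,\theta])=(-1)^{s}(-1)^{a(\theta)+1}$. The first factor is covered by Lemma \ref{orders}, because $s$ depends only on the order of $\alpha$. The second factor is $-1$ exactly when $\theta|_T=1$. Choose an odd prime $q'$ such that $y$ acts on the cyclic group $C\times T$ by $x\mapsto x^{q'}$. Then $\fd'=(q',C,Q,T)$ is tame and $q'$ has order $e$ modulo $p$. By \eqref{taudef}, the second factor is $\tau_{\fd',p}([\alpha,\theta])$.

(2) Here $E/k'$ is ramified, and both fields have residue field of order $q_0$. The different of $E/k'$ and the element $c$ both have odd valuation, so $n(\psi_\alpha)$ is even.

Suppose $\theta$ is linear. Exactly two tame characters of $E^\times$ restrict to $\eta_{E/k'}$. They have conductor one and differ by the unramified quadratic character, so by \eqref{unram} their root numbers are opposite. For $b$ prime to $p$ we may take $\psi_{\alpha^b}=\psi_\alpha(b\,\cdot)$. This multiplies \eqref{key} by $\theta(b)=\bigl(\frac b{q_0}\bigr)$. We have verified condition (3) of Definition \ref{wilddef}.

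Suppose $\theta(1)>1$. Being tame and irreducible, $\theta$ equals $\Ind_{E'/E}\beta$, where $E'/E$ is unramified and the conjugates of the tame character $\beta$ over $E$ are distinct on $\cO_{E'}^\times$. The extension $E'/k'$ is abelian, and $V_1$ is induced from $\beta\alpha'$, with $\alpha'=\alpha\circ N_{E'/E}$. As $V_1$ is irreducible and self-dual, some involution $\iota\in\Gal(E'/k')$ inverts $\beta\alpha'$. It then inverts both $\beta$ and $\alpha'$, whose orders are coprime, and in particular it is nontrivial on $E$. Let $k''$ be its fixed field. The representation $\Ind_{E'/k''}(\beta\alpha')$ cannot be orthogonal, since it induces $V_1$. Hence $\beta|_{(k'')^\times}=\eta_{E'/k''}$.

If $E'/k''$ were ramified, then $\iota$ would act trivially on the residue field. The restriction of $\beta$ to $\cO_{E'}^\times$ would then have order at most two and be Galois invariant, which is impossible. So $E'/k''$ is unramified. The character $\psi'=\psi_\alpha\circ\tr_{E'/E}$ is trivial on $k''$, and $n(\psi')=n(\psi_\alpha)$ is even. By \eqref{unram} we have $W(\Ind_{E'/E}1,\psi_\alpha)=1$. Inductivity and \eqref{conjsymp} now give
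$$W(\theta,\psi_\alpha)=W(\beta,\psi')=(-1)^{1+n(\psi')}=-1.$$
So $R_\xi$ is a wild sign function.

Finally, the ratio of two wild sign functions is $1$ when $\theta(1)>1$, in which case $\theta(1)$ is even. When $\theta(1)=1$ it depends only on the order of $\alpha$. Lemma \ref{orders} therefore applies to it.
\end{proof}

\begin{cor}
\label{localfinal}
For any local field $k$ of characteristic zero and any $\xi:\Gamma_k\to H$, the function $R_\xi$ is a product of functions $\tau_{\fd,\ell}$ and wild sign functions of local data in $H$. If $\xi$ is tame, it is a product of functions $\tau_{\fd,\ell}$ with $\fd$ tame. If the image of $\xi$ is abelian, then $R_\xi=1$.
\end{cor}
\begin{proof}
Conjugating $\xi$ by an element of $C$ does not change $r\xi$. We may thus assume that a Sylow $2$-subgroup of the image lies in $Q$. After shrinking $C$ and $Q$, we may assume that $\xi$ is surjective.

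Write $H=C^Q\times H'$, where $H'=[C,Q]\rtimes Q$, and let $r':H\to H'$ be the projection. A symplectic representation of $H$ is the sum of its $C^Q$-invariants and a representation $Y\oplus Y^\vee$. Since $\det Y/\det(Y\circ r')$ has odd order, \eqref{basic} gives $W_\xi=W_{r'\xi}$. This settles the case of abelian image, including archimedean $k$.

In general we replace $\xi$ by $r'\xi$, which realizes a local datum. We remove the primes $\ell\neq p$ from $C$ one at a time by Proposition \ref{awayfromp}. If a nontrivial $p$-group remains, we apply Proposition \ref{atp}. When $\xi$ is tame nothing remains, and all the data involved are tame.
\end{proof}

\section{Isolating a local contribution}
\label{isolating}
We keep the notation $H=C\rtimes Q$.

\begin{prop}
\label{isolate}
Let $k$ be a $p$-adic field and $\xi:\Gamma_k\to H$ a homomorphism. Then $R_\xi\in\cW(H)$. If $\xi$ is tame and $p$ is odd, then $R_\xi\in\cW^t(H)$.
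\end{prop}
\begin{proof}
The algebraic closure of $\QQ$ in $k$ has absolute Galois group $\Gamma_k$. So $r\xi$ extends to some $\rho:\Gamma_K\to Q$, where $K$ is a number field dense in $k$. Let $v$ be the corresponding place of $K$.

If $p$ is odd we can arrange that $\rho$ is tame. Choose a monic polynomial over $K$ of degree $|Q|$ that has a simple root in $k$, and that defines, at each place above $2$, the Galois algebra attached to $\rho$ at that place. This is possible by weak approximation and Krasner's lemma. After we adjoin the root to $K$, the homomorphism $\rho$ becomes trivial at every place above $2$.

Let $L/K$ be the extension cut out by $\rho$, and put $m=|C|$. Let $S$ be a finite set of places of $K$ containing $v$, the infinite places, the divisors of $m$ and the places ramified in $L$. We take $S$ large enough that $\cO_{L,S}$ is principal. Lifts of $\rho$ to $H$, up to conjugation by $C$, correspond to elements of $H^1(K,C)$, and likewise locally. Let $c_v\in H^1(K_v,C)$ be the class of $\xi$, and fix a place $w\mid v$ of $L$. As $[L_w:K_v]$ is prime to $m$, the class $c_v$ is the corestriction of some $\gamma_w\in H^1(L_w,C)=\operatorname{Hom}(L_w^\times,C)$.

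The places of $L$ lying over places of $K$ that split completely in $L$ have density one. Since $m$ is odd, an element of $L^\times$ that is an $m$-th power at almost all of these places is an $m$-th power \cite[Theorem 9.1.11]{NSW}. So there is a finite set $S'$ of such places, none above $S$, for which the map
$$\cO_{L,S}^\times/m\longrightarrow\prod_{u\in S'}\cO_{L_u}^\times/m$$
is injective. Now $C$ is an injective $\ZZ/m$-module. We can therefore define a homomorphism
$$\prod_{u\mid S}L_u^\times\times\prod_{u\nmid S}\cO_{L_u}^\times\longrightarrow C$$
that is trivial on $\cO_{L,S}^\times$, equals $\gamma_w$ at $w$, and is trivial on every factor outside $\{w\}\cup S'$. By class field theory it gives a class $\gamma\in H^1(L,C)$. Let $\varphi:\Gamma_K\to H$ be the lift of $\rho$ defined by the corestriction of $\gamma$.

At $v$ the homomorphism $\varphi$ is conjugate to $\xi$, and at the other places of $S$ it is conjugate to $\rho$. At places below $S'$ its image lies in $C$, and it is tame there. At all remaining places it is unramified. By Corollary \ref{localfinal}, $R_{\varphi_u}=1$ for every $u\neq v$. Hence $R_\xi=W_\varphi/W_\rho$. Moreover $\varphi$ is tame if $\xi$ and $\rho$ are. The result follows from Corollary \ref{group}.
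\end{proof}

\section{Proof of main theorem}
\label{proofs}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Corollary \ref{group}, both $\cW(G)$ and $\cW^t(G)$ are groups. We first check that they contain the stated generators. The functions in (a) lie in $\cW(G)$ by Theorem \ref{twothm}, and $\cW^t(P)$ maps into $\cW^t(G)$.

Let $\fd$ be a local datum, realized by $\xi$ as in Lemma \ref{realize}. Then $\tau_{\fd,\ell}=R_\xi/R_{r_\ell\xi}$ lies in $\cW(G)$, by Propositions \ref{awayfromp} and \ref{isolate}. If $\fd$ is tame, we may replace $q$ by an odd prime congruent to it modulo $|I|$ without changing $\tau_{\fd,\ell}$. The same propositions then give $\tau_{\fd,\ell}\in\cW^t(G)$. The wild sign functions lie in $\cW(G)$ by Propositions \ref{atp}(2) and \ref{isolate}.

For the opposite inclusions we use the $2$-local form of Solomon's induction theorem (see the proof of \cite[Theorem 8.10]{Is}). It provides an odd integer $d$ and integers $n_H$ with
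$$d\cdot1_G=\sum_Hn_H\Ind_H^G1,$$
where $H$ runs over subgroups $C\rtimes Q$ with $C$ cyclic of odd order and $Q$ a $2$-group. For $f\in\cW(G)$ and $\chi\in R^s(G)$ this gives
$$f(\chi)=f(d\chi)=\prod_H(f\circ\Ind_H^G)(\chi|_H)^{n_H}.$$
By Corollary \ref{group}, each $f\circ\Ind_H^G$ equals $W_\varphi$ for some $\varphi:\Gamma_K\to H$, and $\varphi$ can be taken tame if $f\in\cW^t(G)$. We have
$$W_\varphi=W_{r\varphi}\prod_vR_{\varphi_v}.$$
Since $Q$ is conjugate to a subgroup of $P$, the factor $W_{r\varphi}$, viewed on $G$, comes from $\cW(P)$. By Theorem \ref{twothm} it is of type (a). If $\varphi$ is tame it comes from $\cW^t(P)$. Corollary \ref{localfinal} expresses the remaining factors in terms of the other generators.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nilpotent}]
Here $G$ is the product of $P$ with a group of odd order, and its irreducible symplectic characters are those of $P$. Every local datum has $C=1$, so only generators of type (a) occur.
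\end{proof}

\begin{proof}[Proof of Corollary \ref{example}]
Let $D=\langle a^2,s\rangle$, a dihedral group of order $8$, and let $\theta$ be its irreducible character of degree $2$. Then $\chi=\Ind_{C\times D}^G(\alpha\theta)$ for some $\alpha\neq1$. The Frobenius--Schur indicator of $\chi$ is $\frac18\sum_{g\in P\smallsetminus D}\theta(g^2)=-1$. The semidihedral group $P$ has no irreducible symplectic characters, so it contributes nothing. It remains to consider local data $(q,C,Q,T)$, and we may assume $Q\subset P$.

Suppose $p\neq\ell$. Then $T\subset D$ and $y\notin D$, so $q\equiv-1\pmod\ell$. The element $y$ normalizes $T$ and exchanges the two classes of noncentral involutions of $D$. Hence $T$ is trivial or contains $a^4$. It follows that $\langle\chi,1\rangle_T$ is $4$ or $0$, while $\langle\chi,1\rangle_{CT}=0$. So $\tau_{\fd,\ell}(\chi)=1$. In particular $W(\chi)=1$ in every tame extension.

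Suppose $p=\ell$ and $T\not\subset D$. Then $T$ is cyclic of order $4$ or $8$, and is its own centralizer in $P$. The automorphisms of $T$ induced by $P$ are the identity and $x\mapsto x^3$.

If $\ell\equiv1\pmod4$, then $y$ must centralize $T$, so $Q=T$. The restriction of $\theta$ to $Q_0=T\cap D$ has the form $\beta+\overline\beta$. Thus $\chi|_{CQ}$ is the sum of $[\alpha,\beta]$ and its complex conjugate, and every wild sign function is trivial on $\chi$. This proves (1).

If $\ell\equiv3\pmod4$, take $q=\ell$, $T=\langle as\rangle$ and $y=a^2$, so that $Q\cong H_8$ and $Q_0=\langle a^2\rangle$. Then $\chi|_{CQ}=[\alpha,\beta]+[\alpha,\overline\beta]$ with $\beta$ of order four. Both summands are faithful irreducible characters of the generalized quaternion group $CQ$, and so are symplectic. Condition (3) of Definition \ref{wilddef} gives $\omega(\chi)=-1$, which completes the proof of (2).
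\end{proof}

\begin{thebibliography}{NSW08}

\bibitem[AK79]{AK} A.~Altman and S.~Kleiman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra \textbf{7} (1979), 775--790.

\bibitem[Arm72]{Ar} J.~V. Armitage, \emph{Zeta functions with a zero at $s=\frac12$}, Invent. Math. \textbf{15} (1972), 199--205.

\bibitem[Bai21]{Ba} A.~Bailleul, \emph{Chebyshev's bias in dihedral and generalized quaternion Galois groups}, Algebra Number Theory \textbf{15} (2021), 999--1041.

\bibitem[Del73]{De} P.~Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, in Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 501--597.

\bibitem[Del84]{De84} P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

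\bibitem[DH81]{DH} P.~Deligne and G.~Henniart, \emph{Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$}, Invent. Math. \textbf{64} (1981), 89--118.

\bibitem[Fr\"o72]{Fr72} A.~Fr\"ohlich, \emph{Artin root numbers and normal integral bases for quaternion fields}, Invent. Math. \textbf{17} (1972), 143--166.

\bibitem[Fr\"o74]{Fr74} A.~Fr\"ohlich, \emph{Module invariants and root numbers for quaternion fields of degree $4l^r$}, Proc. Cambridge Philos. Soc. \textbf{76} (1974), 393--399.

\bibitem[Fr\"o83]{Fr83} A.~Fr\"ohlich, \emph{Galois module structure of algebraic integers}, Springer, 1983.

\bibitem[FQ73]{FQ} A.~Fr\"ohlich and J.~Queyrut, \emph{On the functional equation of the Artin $L$-function for characters of real representations}, Invent. Math. \textbf{20} (1973), 125--138.

\bibitem[FT80]{FT} A.~Fr\"ohlich and M.~J. Taylor, \emph{The arithmetic theory of local Galois Gauss sums for tame characters}, Philos. Trans. Roy. Soc. London Ser. A \textbf{298} (1980), 141--181.

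\bibitem[GGP12]{GGP} W.~T. Gan, B.~H. Gross and D.~Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque \textbf{346} (2012), 1--109.

\bibitem[Gor80]{Go} D.~Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.

\bibitem[Isa76]{Is} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[Mar08]{Mar} A.~Marmora, \emph{Facteurs epsilon $p$-adiques}, Compos. Math. \textbf{144} (2008), 439--483.

\bibitem[Mar77]{Ma} J.~Martinet, \emph{Character theory and Artin $L$-functions}, in Algebraic number fields: $L$-functions and Galois properties, Academic Press, 1977, 1--87.

\bibitem[MB90]{MB} L.~Moret-Bailly, \emph{Extensions de corps globaux \`a ramification et groupe de Galois donn\'es}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 273--276.

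\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Roh25]{Ro} D.~E. Rohrlich, \emph{Multiplicities in Mordell--Weil groups}, J. Th\'eor. Nombres Bordeaux \textbf{37} (2025), 125--142.

\bibitem[Ser92]{Se} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[Ser97]{SeG} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Tat79]{Ta} J.~Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 3--26.

\bibitem[Tay81]{Tay} M.~J. Taylor, \emph{On Fr\"ohlich's conjecture for rings of integers of tame extensions}, Invent. Math. \textbf{63} (1981), 41--79.

\bibitem[Win83]{Wi} J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 59--89.

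\end{thebibliography}
\end{document}
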